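# Performance Limits for Distributed Estimation Over Time-Varying Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to an arbitrarily small power of $N$, how long an $N$-node network with changing links needs in order to match the mean-square performance of a fusion center. The links are undirected and may vary arbitrarily, provided the network is connected over each frame of $B$ instants. Diffusion with Metropolis or Hastings weights can incur a delay of order $N^2$, and no strategy can guarantee a delay below order $BN$. We show that a delay of $BN^{1+\epsilon}$ suffices for every $\epsilon>0$. Within this time, a randomized strategy with short messages gives every node a convex combination of all the inputs in which each weight is $(1+o(1))/N$. Every node therefore attains $1+o(1)$ times the error of centralized least-squares. A least-mean-squares (LMS) version matches the convergence rate and steady-state error of the optimally weighted fusion center for step-sizes up to $1/(BN^{1+\epsilon})$.

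## I. Introduction

Can the nodes of an adaptive network estimate a parameter as well as a fusion center that sees all their data? Zhao and Sayed [1] showed that they can, provided the topology is fixed and the step-size is small enough. How small must the step-size be when the network is large? What if the links keep changing? Is the only unavoidable penalty the time that a message needs to cross the network? This work shows that, in the worst case over topologies, it essentially is.

Diffusion-type averaging over time-varying graphs converges on a time scale of $BN^2$ [2]. The quadratic dependence on $N$ is necessary for smooth memoryless rules, even on a fixed line [3]. Linear time is achievable on fixed graphs [4]. However, acceleration in terms of the spectral gap fails under arbitrary switching [5], and recent accelerated methods assume slow variation [6].

Methods from distributed computing meet the same barrier. Disseminating all inputs with short messages takes $O(N^2)$ rounds [7]. Network coding achieves linear time, but with headers whose length grows linearly in $N$ [8]. Random sketches [7], [9] estimate a sum to constant relative accuracy in linear time. Estimation calls for accuracy $N^{-1/2}$, which requires about $N$ sketches. To our knowledge, no published short-message strategy attains centralized accuracy on arbitrary time-varying networks in time $N^{2-c}$ for any $c>0$.

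Our strategy supplements diffusion with exchanges between distant nodes, carried by flooding. Such an exchange can be interrupted at any time, so it cannot conserve the network sum exactly. We let its volume grow slowly with past success, which keeps the error small relative to the progress made. This device is related to the gradual commitment used for randomized coordinated attack in [10]. The analysis also uses the sum-of-squares potential of [2] and forward and backward reachability sets of the kind used in [11].

The result is asymptotic, and its constants are far too large for practical use. It requires randomization and a topology that does not react to the random choices. It yields nearly uniform weights, which suffice for estimation, but not exact sums.

*Notation:* Boldface letters denote random data, and $(\cdot)^*$ denotes conjugate transposition. Squares and absolute values of vectors are taken entrywise. Constants may depend on $\epsilon$, and $N$ is assumed large. "With high probability" means that the failure probability is smaller than every fixed power of $1/N$.

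### A. Data and Network Model

Node $k\in\{1,\dots,N\}$ observes
$$\boldsymbol d_k(i)=\boldsymbol u_{k,i}w^o+\boldsymbol v_k(i),$$
where $w^o$ is an unknown $M\times1$ vector.

**Assumption 1 (Data).** The regressors and noise samples have zero mean and are mutually independent over time and space. The regressors have a common covariance $R_u>0$ and uniformly bounded fourth moments. Node $k$ knows its noise variance $\sigma_{v,k}^2$, and the ratios of these variances are bounded by a polynomial in $N$. The quantities $M$ and $R_u$ do not depend on $N$.

**Assumption 2 (Network).**

1. At each instant the links form an undirected graph, over which every node makes two successive broadcasts to its neighbors.
2. Time is divided into *frames* of $B$ instants. The union of the graphs in each frame is connected.
3. The graph sequence is unknown to the nodes and is fixed in advance.
4. The nodes know $N$, $B$, and their own indices. They share a clock and a sequence of random numbers.

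A node *reaches* another within a time interval if a chain of broadcasts in that interval leads from the first to the second. Every node reaches itself. A flooded message reaches all nodes within $N$ frames.

## II. Centralized Benchmarks and a Delay Limit

Let $R_v=\mathrm{diag}\{\sigma_{v,1}^2,\dots,\sigma_{v,N}^2\}$. Given the regressors, the best linear unbiased estimate from all data up to time $i$ has covariance $H_i^{-1}$, where
$$H_i=\sum_{k}\sigma_{v,k}^{-2}\sum_{i'\le i}\boldsymbol u_{k,i'}^*\boldsymbol u_{k,i'}$$
is assumed invertible.

A fusion center that runs block LMS with weights proportional to $\sigma_{v,k}^{-2}$ has the following mean-square deviation (MSD), excess mean-square error (EMSE), and dominant mode of convergence:
$$\mathrm{MSD}\approx\frac{\mu M}{2\,\mathrm{Tr}(R_v^{-1})},\qquad \mathrm{EMSE}\approx\frac{\mu\,\mathrm{Tr}(R_u)}{2\,\mathrm{Tr}(R_v^{-1})},\qquad 1-\text{mode}\approx2\mu\lambda_{\min}(R_u).\tag{1}$$

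Diffusion with the Hastings rule attains (1) as $\mu\to0$ on a fixed network [1], but not uniformly in $N$. On a ring with equal noise variances, its combination matrix has eigenvalues $1-\Theta(l^2/N^2)$ for $|l|\le N/2$. The EMSE expression of [1] is then of order $1+N\sqrt\mu$ times the value in (1). Matching the fusion center thus requires $\mu\ll N^{-2}$.

Some delay is unavoidable, even with unlimited messages. Let the links of a line be present only at the first instant of each frame. Take $M=1$, regressors $\pm1$, unit-variance Gaussian noise, and $i=\lfloor BN/32\rfloor$. By time $2i$, a node has been reached by at most $N/4+5$ nodes. The Cramér–Rao bound then gives every unbiased estimate at that node a variance of at least $(2-o(1))/(Ni)$. The fusion center had variance $1/(Ni)$ already at time $i$. Hence
$$\boxed{\text{matching the fusion center requires a delay of at least order }BN.}\tag{2}$$

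## III. A Multi-Level Diffusion Strategy

In this section, the next one, and the appendices, durations are measured in frames, and the plain letters $u,v$ denote nodes.

### A. Fields, Tanks, and Dissipation

A *tank* of weight $e>0$ consists of $\lceil2e\rceil$ fictitious *parcels* of equal weight. It is simulated by one node, its *host*. The *sites* are the nodes, each of weight one, together with the parcels. Let $\omega$ be the vector of site weights.

A *field* assigns a number to each site. Each procedure below multiplies all the fields it carries by one row-stochastic matrix $P$. This matrix depends only on the graphs, the random choices, and one distinguished field $y$ with entries in $[0,1]$, called the *guide*.

Each parcel is used at most once, and unused parcels have guide value one. A tank is *exhausted* when all its parcels have been used. A host needs to store only the number of unused parcels, their common values, and the average of the used ones.

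Define
$$D(P,y)=\omega^{\mathsf T}[y^2-(Py)^2],\qquad V(P,y)=\omega^{\mathsf T}[Py^2-(Py)^2],$$
$$\mathrm{err}(P)=\|\omega^{\mathsf T}P-\omega^{\mathsf T}\|_1,\qquad \mathrm{mov}(P)=\sum_k\omega_k(1-P_{kk}).$$
We call $D$ the *dissipation*. It is additive over consecutive procedures, while $\mathrm{err}$ and $\mathrm{mov}$ are subadditive. The quantity $V$ is a weighted sum of variances under the rows of $P$. For any field $y$ with entries in $[0,1]$,
$$|D-V|\le\mathrm{err},\qquad \omega^{\mathsf T}|Py-y|\le\mathrm{mov},\qquad V(P,\psi(y))\le\mathrm{Lip}(\psi)^2\,V(P,y),\tag{3}$$
$$V\big(\tfrac{I+P}{2},y\big)=\tfrac12V(P,y)+\tfrac14\,\omega^{\mathsf T}(Py-y)^2.\tag{4}$$

### B. Parameters

Fix $\epsilon\in(0,1]$, and put $L=\lceil7/\epsilon\rceil$ and $K=100L+2$. Let $b$ be the least power of two for which $g=b^{K-2}$ satisfies $g^L\ge N$. Then $g=\Theta(N^{1/L})$, and $b$ exceeds every fixed power of $\log N$.

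We define procedures, named *calls*, at levels $j=0,\dots,L$. A level-$j$ call lasts $T_j$ frames. Its aim is to dissipate $\Delta_j$ when at most $n_j$ relevant nodes have guide values in the interval $J_j$. The values are
$$n_j=\tfrac12g^j,\qquad T_j=g^{j+2}b^{24j},\qquad \Delta_j=g^{j-3}b^{-24j},$$
$$J_j=(\tfrac12-r_j,\tfrac12+r_j),\qquad r_j=\tfrac1{10}(K+2)^{j-L}.$$
For $1\le j\le L+1$, set $\rho_j=b^{-21}\Delta_{j-1}/T_{j-1}$. This sequence decreases in $j$, and $\rho_{L+1}\ge g^{-6}$.

Finally, let
$$\kappa=\tfrac1{100},\qquad \kappa_1=\frac{\kappa}{2\log_2N},\qquad q=\lceil8/\kappa_1\rceil,$$
$$\eta=(\log N)^{-c},\qquad m=\lceil c\,\eta^{-1}\log N\rceil,\qquad \lambda=800Km^2,$$
where $c$ is a sufficiently large constant.

Whenever a real value is compared with a threshold, the threshold is increased by a fresh shared random offset in $[0,1/N]$. The offsets matter only in Appendix D. All other estimates leave room for them, so we do not display them.

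### C. Calls of Level Zero

Choose one of the $T_0$ frames uniformly. In that frame, perform one of the following two operations, each with probability $1/2$.

* **Swap.** Each host with guide value at most $2/3$ takes an unused parcel, if there is one. Let its weight be $\alpha$. The parcel receives the host's values. The host receives $1-\alpha$ times its own values plus $\alpha$ times the parcel's.
* **Diffusion.** At each instant, call a link *steep* if the guide values at its ends differ by at least $r_0$. Let $\deg k$ count the steep links at node $k$. Combine over each steep link $\{k,l\}$ with the Metropolis weight $1/(2\max\{\deg k,\deg l\})$.

### D. Runs

The procedures in Secs. III-D to III-G belong to level $j\ge1$ and use calls of lower levels.

A *run* is a sequence of calls with its own guide and its own tanks. It ignores the tanks of any enclosing procedure. At the start of each of its calls, its hosts begin to flood a fresh flag, and a node is *eligible* once it has received that flag. At the end of the run, the parcels of each tank are averaged into a single site. There are two types of run.

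* A **spreading run** of weight $e$, a power of two, has tanks of weight $e$ and initial guide zero at all nodes. It lasts $e/\rho_j$ frames. If $e\le1/2$, it consists of one swap. Otherwise it is filled with calls of the least level $i$ for which $n_i\ge5e$.
* A **draining run** starts with a given guide at the nodes and is filled with calls of level $j-1$.

### E. Shuttles

A *shuttle phase* has a weight parameter $s$ and occupies $b$ equal *slots*. At its start the nodes freeze their fields and compute one more field, the *sensor* $x=\psi(y)$. The function $\psi$ is defined in Sec. III-G.

A *shuttle* is a record holding one value of each field, including the sensor. Initially these are the values of the node that creates it. A shuttle also has an index $k\in\{0,\dots,m\}$, initially zero, and a *capacity*
$$c_k=\frac{s}{2b}(1+\eta)^{k-m}.$$

Each phase specifies two kinds of run. In each slot, an index $k$ and a kind are chosen uniformly. A shuttle takes part if it has index $k$, asks for that kind, and is at the appropriate node. At most one shuttle per node takes part. One run is then performed on a copy of the frozen fields, with one tank for each participating shuttle, filled with that shuttle's values.

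* A spreading run has weight $e\in\{s,s/2\}$. The slot is divided into windows of length $e/\rho_j$, and the run uses a uniformly chosen window.
* A draining run has weight $e=bc_k$, uses $x$ as its initial guide at the nodes, and fills the slot.

In both cases the *factor* of the run is $\phi=c_k/e\le1/b$.

After the run, each node stores $\phi/2$ times the change in its values. Each participating shuttle moves its values halfway toward the final values of its tank.

The run is *productive* for a shuttle if the sensor value of its tank changed by at least $\kappa_1/20$. The shuttle's index then increases by $q$. Otherwise the index decreases by one, but not below zero. A shuttle whose index would exceed $m$ *finishes* and takes no further part.

At the end of the phase, the nodes add their stored changes to their frozen values. All shuttles are then discarded.

### F. Local Search

A *local search* has a set of candidate nodes and a count parameter $n$. Let $s_i=2^{i-1}$. At scale $i\ge1$, the search occupies $bs_i/\rho_j$ frames and proceeds as follows.

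* With probability $1/(i+1)$, it runs a shuttle phase with parameter $s_i$. Each candidate creates a shuttle independently with probability $\min\{1,1/(2n)\}$. These shuttles stay where they are and ask for both kinds of run, which are spreading runs of weights $s_i$ and $s_{i-1}$.
* Otherwise, it runs a search of scale $i-1$ on each half of its interval in turn.

At scale zero it does nothing. A search "of weight $s$" is the search with $s_i=s$, and it does nothing if $s\le1/2$.

### G. Calls of Level $j\ge1$

With probability $1/2$, the call *descends*: it is filled with calls of level $j-1$ that share its guide, tanks, and flag.

Otherwise, it proceeds as follows. Write $r=r_{j-1}$, let $y^0$ be the guide at the start of the call, and put
$$\tau_\ell=\tfrac12n_{j-1}(b/\lambda)^\ell.$$
For $0\le\ell\le K$, divide the call into *$\ell$-blocks* of length $b^{\ell-K}T_j$. These blocks form a $b$-ary tree. Choose $\ell_1,\ell\in\{0,\dots,K\}$ and a multiple $\theta$ of $r/2$ in $[0,1]$, all uniformly.

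Let $\psi$ equal one within distance $r/4$ of $\theta$, vanish beyond distance $r/2$, and be linear in between. A node is *central* if $|y^0-\theta|\le r/4$. It is *peripheral* if $|\psi(y^0)-\frac12|\le\frac14$.

Divide each $\ell$-block into $b$ slots, and define $s$ so that a slot lasts $bs/\rho_j$ frames. Then
$$g^{-4}\le s\le\rho_jT_j\le b^3g^{j-3}.\tag{5}$$
Spreading runs of weight at most $s$ therefore use only levels below $j$.

At the start of each $\ell$-block, every eligible central node becomes a *seed* independently with probability $\min\{1,1/(2\tau_{\ell_1})\}$. The seeds flood their indices, and each node forwards the least index it has heard. One of the following three options is then chosen uniformly.

1. In a uniformly chosen slot, run a local search of weight $s$ and count $\tau_{\ell_1}$. Its candidates are the central nodes that were eligible at the start of the block.
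2. In a uniformly chosen slot, run a local search of weight $s$ and count $\tau_\ell$. Its candidates are the peripheral nodes reached by a seed before that slot.
3. Run a shuttle phase with parameter $s$ on the whole block, as described next.

If $\ell=0$, each seed creates a shuttle that stays at the seed. The shuttle asks for a spreading run of weight $s$ when its sensor value is at most $7/8$, and for a draining run otherwise.

If $\ell\ge1$, each peripheral node becomes a *partner* independently with probability $\min\{1,1/(2\tau_\ell)\}$. A partner creates a shuttle when it first hears a seed. The shuttle asks for a spreading run of weight $s$ at that seed when its sensor value is at most $7/8$, and at the partner otherwise. It travels between the two by flooding, labeled with their indices and a counter. Each node forwards only the newest record with the least label. The addressee accepts each record once, and a seed serves only one partner. A shuttle can thus be lost but never duplicated.

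The nesting depth is bounded by a constant. With $M$ data fields, each broadcast therefore contains $O(M)$ numbers and $O(\log N)$ bits of labels.

## IV. Performance Analysis

### A. Approximate Conservation

The first result holds for every outcome of the random choices.

**Lemma 1.** *There is $A=(\log N)^{O(1)}$, independent of $\eta$, such that every call, shuttle phase, and local search satisfies*
$$\mathrm{mov}\le AD+\nu,\qquad \mathrm{err}\le\eta AD+\nu.\tag{6}$$
*In a shuttle phase, let $\Pi$ be the sum of the capacities over all productive participations. Let $\phi_\iota$ be the factor of run $\iota$, and let $D_\iota$ be the dissipation of that run's own guide before its parcels are averaged. Then also*
$$\Pi+\sum_\iota\phi_\iota D_\iota\le AD+\nu.\tag{7}$$
*The term $\nu$ is smaller than any prescribed power of $1/N$ if $c$ is large enough.*

The proof is in Appendix A. We take $c$ large enough that $\eta A\le(\log N)^{-4}$.

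Only polynomially many procedures are executed, and every dissipation target below exceeds $N^{-2}$. We therefore omit $\nu$ from now on. In particular, dissipations are treated as nonnegative.

A shuttle that finishes has made a productive run at capacity at least $s/(4b)$. By (7),
$$\text{a phase in which some shuttle finishes dissipates at least }s/b^2.\tag{8}$$

### B. Progress of a Call

Fix a node $o$ and an interval $Q$ of frames. Let $\mathcal F_t$ be the set of nodes that $o$ reaches between the start of $Q$ and time $t$. Let $\mathcal P_t$ be the set of nodes that reach $o$ between time $t$ and the end of $Q$.

In the frame from $t$ to $t+1$, a node is *involved* for $(o,Q)$ if it lies in $\mathcal F_{t+1}\cap\mathcal P_t$. It is *inside* if it lies in $\mathcal F_t\cap\mathcal P_{t+1}$. The definitions give the following facts.

* **(R1)** The node $o$ is inside. Every neighbor of an inside node during a frame is involved in that frame.
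* **(R2)** A node is involved in consecutive frames. It is inside in all of them except possibly the first and the last.
* **(R3)** If $u$ is inside for $(o,Q)$ throughout $Q'\subseteq Q$, then involvement for $(u,Q')$ implies involvement for $(o,Q)$.
* **(R4)** An involved node reaches $o$ within $Q$ and is reached by $o$ within $Q$.

**Proposition 1.** *Consider a level-$j$ call with initial guide $y$ and a host $o$. Let $Q$ be an interval that begins when the flag is launched and contains the call. Suppose that no other host reaches $o$ within $Q$. Call a node* low *if its guide value is at most $\frac12-r_j$. Assume the following for $(o,Q)$.*

* **(H1)** *At most $n_j$ nodes with guide value in $J_j$ are involved during the call.*
* **(H2)** *In all but at most $8^{-j}T_j/2$ frames of the call, every involved node that is not low is inside.*
* **(H3)** *At least $2^{j-L-1}N$ nodes are low.*

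*Then, with probability at least $b^{-20}$, the call dissipates at least $\Delta_j$ or ends with the tank of $o$ exhausted.*

The proof is by induction on $j$ and appears in Appendix C. It uses the next lemma.

### C. Spreading From One Node

A run is *solo* if it has just one tank. If no other host reaches a given host during a spreading run, then that host's tank evolves exactly as in a solo run.

Consider a solo spreading run at a node $v$. Let $\beta_k$ be the weight that the tank's row of $P$ gives to node $k$. If the tank is exhausted, define the *reading* of a field $x$ as
$$\frac{\sum_k\beta_kx_k}{\sum_k\beta_k}.$$
Otherwise define the reading as $x_v$. The distribution of $\beta$ does not depend on $x$.

**Lemma 2.** *Let $1\le j\le L+1$, and assume Proposition 1 below level $j$. Let $e\le1/2$ or $e\le\min\{n_{j-1}/5,N/10\}$. Then a solo spreading run of weight $e$ exhausts its tank with high probability, and in that case $\sum_k\beta_k\ge0.3$. The expected readings of two fields $x,x'$ with entries in $[0,1]$ differ by at most*
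$$4\|x-x'\|_1/e+\kappa_1/4.\tag{9}$$

*Proof.* If $e\le1/2$, the tank is exhausted and the reading is $x_v$. Suppose $e>1/2$, and let $i$ be the level used. Minimality of $i$ gives $\Delta_i\le e$.

The initial weighted sum of squares of the guide is $e$. The total dissipation is therefore at most $e$, and $\mathrm{err}\le\eta Ae$. So the guide values at the nodes always sum to at most $2e$, and at most $5e\le n_i$ nodes are not low. This gives (H1) and (H3) for each call, with $Q$ equal to that call. By (R2), at most $10e$ frames are exceptional, which gives (H2).

The run contains $e/(\rho_jT_i)\ge b^{21}e/\Delta_i$ calls. At most $2e/\Delta_i$ of them can dissipate $\Delta_i$. Proposition 1 and the Chernoff bound show that the tank is exhausted except with probability $\exp(-\Omega(b))$.

Every used parcel has guide value at most $0.7$. The final guide value of the tank equals $1-\sum_k\beta_k$, so $\sum_k\beta_k\ge0.3$.

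Finally, $e\beta_k$ is at most the $k$th weighted column sum of $P$. Hence
$$e\sum_k\beta_k|x_k-x_k'|\le\|x-x'\|_1+\mathrm{err},$$
and (9) follows. ∎

### D. Nearly Uniform Averaging

**Theorem 1.** *Let Assumption 2 hold, fix $\epsilon>0$, and let each node $k$ hold a vector $z_k\in\mathbb R^M$. Within $BN^{1+\epsilon}$ instants, all nodes can compute the same convex combination $\sum_ka_kz_k$. Its weights are independent of the inputs, and with high probability*
$$\boxed{\max_k|Na_k-1|\le\frac1{\log N}.}\tag{10}$$
*Each broadcast contains $O(M)$ numbers and $O(\log N)$ bits of labels.*

*Moreover, fix $C$, and suppose that $B\le N^C$ and that the inputs are bounded by one. Then $O(\log N)$ bits per number suffice to obtain the output to within $N^{-C}$, with probability at least $1-N^{-C}$.*

*Proof.* Append a coordinate equal to one to each input. The strategy works in stages. Each stage has a publicly known set of *holders*, each carrying one vector. Initially all nodes are holders.

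Suppose there are $n>80\log^8N$ holders. Select each node as a new holder independently with probability $\pi=n/(4N)$. Take a power of two $s$ with
$$\log^8N\le s\pi<2\log^8N.$$
Then $s\le N/10\le n_L/5$.

Each old holder in turn makes $\lceil\log N\rceil$ solo spreading runs of weight $s$, with $j=L+1$. If its remaining vector is $z$, the data field of the run starts at $z/s$ in the tank and at zero on the nodes. After the run, the holder keeps $s$ times the tank's value. Each new holder collects $1/\pi$ times its own value. The remainder after the last run is discarded.

By Lemma 2, with high probability each run leaves at most a fraction $0.7$ of $z$ in the tank. It gives each node a fraction at most $1/s$, and all these fractions sum to $1\pm\eta A$. Over all its runs, an old holder thus gives each node at most $4/s$ of its vector. These shares sum to $1+O(\log^{-4}N)$.

The shares are independent of the choice of new holders. By the Chernoff bound, the collected shares of each old holder sum to $1+O(\log^{-3}N)$ with high probability. The number of holders also falls by at least half.

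After at most $\log_2N$ stages, at most $80\log^8N$ holders remain. They flood their vectors one at a time. The sum of these vectors contains each input with a nonnegative coefficient $1+O(\log^{-2}N)$. Dividing by the appended coordinate gives (10). If a stage fails to halve the number of holders, or the divisor is zero, the nodes flood and output $z_1$ instead.

A stage lasts
$$n\lceil\log N\rceil s/\rho_{L+1}=O(Ng^6\log^9N)$$
frames. Since $g^6=O(N^{6\epsilon/7})$, the total is at most $N^{1+\epsilon}$ frames. Finite precision is treated in Appendix D. ∎

## V. Performance Comparison With the Fusion Center

Let $T\le BN^{1+\epsilon}$ be the number of instants used in Theorem 1.

### A. Least-Squares

Apply Theorem 1 to the local terms of $H_i$ and of the corresponding normal equations. These comprise $O(M^2)$ numbers per node.

Let $H_a$ and $H_{a^2}$ denote $H_i$ with the $k$th node's term multiplied by $a_k$ and $a_k^2$, respectively. Given the regressors and the weights, the resulting estimate is unbiased. Its covariance satisfies
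$$H_a^{-1}H_{a^2}H_a^{-1}\le\frac{\max_ka_k}{\min_ka_k}\,H_i^{-1}.$$
With high probability, every node therefore holds at time $i+T$ an unbiased estimate with
$$\boxed{\text{covariance}\le\Big(1+\frac{3}{\log N}\Big)H_i^{-1}.}\tag{11}$$
By (2), this delay is optimal up to a factor of order $N^\epsilon$.

### B. LMS Adaptation

Divide time into epochs of $T$ instants, and set $\boldsymbol w_0=\boldsymbol w_1=0$. During epoch $t$, node $k$ accumulates
$$\boldsymbol\gamma_{k,t}=\sum_{i\in\text{epoch }t}\boldsymbol u_{k,i}^*[\boldsymbol d_k(i)-\boldsymbol u_{k,i}\boldsymbol w_t].$$
During the next epoch, the network applies Theorem 1 to the vectors $\sigma_{v,k}^{-2}(\boldsymbol\gamma_{k,t},1)$. Every node then computes
$$\boldsymbol w_{t+2}=\boldsymbol w_t+2\mu\sum_k\hat a_k\boldsymbol\gamma_{k,t},\qquad \hat a_k=\frac{a_k\sigma_{v,k}^{-2}}{\sum_la_l\sigma_{v,l}^{-2}}.\tag{12}$$
The estimate used during epoch $t\ge1$ is $(\boldsymbol w_t+\boldsymbol w_{t-1})/2$. Each broadcast contains $O(M)$ numbers.

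**Theorem 2.** *Let Assumptions 1 and 2 hold, and let $N\to\infty$ with $\mu\le1/(BN^{1+\epsilon})$. Use Theorem 1 with $\epsilon/2$. Then, at every node, strategy (12) satisfies all three relations in (1) up to factors $1+o(1)$.*

*Proof.* Here $\delta=\mu T\to0$. Put
$$\vartheta=\mathbb E\sum_k\hat a_k^2\sigma_{v,k}^2.$$
By (10) and the bound on the variance ratios, $\vartheta=(1+o(1))/\mathrm{Tr}(R_v^{-1})$, uniformly over epochs.

The weights are independent of the data and sum to one. The second-moment matrix $\Sigma_t$ of $w^o-\boldsymbol w_t$ therefore satisfies
$$\Sigma_{t+2}=\Sigma_t-2\delta(R_u\Sigma_t+\Sigma_tR_u)+O(\delta^2\|\Sigma_t\|)+4\mu\delta\vartheta R_u.$$
The homogeneous part contracts by $1-4\delta\lambda_{\min}(R_u)(1+o(1))$ every $2T$ instants. This gives the stated mode. In steady state,
$$\Sigma_t=\frac{\mu}{\mathrm{Tr}(R_v^{-1})}\,(I+o(1)).$$
The even and odd iterates are independent, and their error means tend to zero. Averaging them halves this matrix, which gives the MSD and EMSE in (1). ∎

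Table I summarizes the comparison.

**Table I. Matching the fusion center within a factor $1+o(1)$.**

| Strategy | Topology | Result |
|---|---|---|
| Diffusion with the Hastings rule | Fixed ring | Needs $\mu\ll N^{-2}$ |
| LMS strategy (12) | Any sequence in Assumption 2 | Works for $\mu\le1/(BN^{1+\epsilon})$ |
| Least-squares strategy (11) | Any sequence in Assumption 2 | Delay at most $BN^{1+\epsilon}$ |
| Any unbiased strategy | Worst case | Delay at least of order $BN$ |

## VI. Conclusion

Arbitrary changes in an undirected topology do not force a quadratic delay on distributed estimation with short messages. Every node can attain the mean-square performance of an optimally weighted fusion center, including its leading constant, after an almost linear delay. The exponent one cannot be improved.

We have not determined whether the factor $N^\epsilon$ can be removed. Nor do we settle whether the same speed is possible with $O(\log N)$-bit messages for exact sums, or against a topology that reacts to the strategy.

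## Appendix A: Proof of Lemma 1

At level zero, $\mathrm{err}=0$. A swap has $\mathrm{mov}=2\alpha$ and
$$D=\alpha(1-\alpha)(1-y_{\rm host})^2\ge0.045\,\alpha.$$
In a diffusion step, let $W$ be the sum of the weights of the steep links. Then $\mathrm{mov}=2W$. All diagonal entries of $P$ are at least $1/2$, so $D\ge r_0^2W$.

The bounds (6) are preserved by composition. It therefore suffices to treat a shuttle phase whose runs satisfy (6) with a constant $A'\ge1$. We drop the terms arising from $c_0$ and from the additive errors of those runs. These terms grow by at most a polynomial factor at each of the $L$ levels, whereas $c_0\le N^{1-c/2}$.

*Capacities.* A productive run raises a capacity by at most $2q\eta$ times its value. An unproductive run at a positive index lowers it by at least $\eta/2$ times its value. No capacity falls below its initial value, so the total decrease is at most the total increase. The total increase is at most $2q\eta\Pi$.

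It follows that the capacities of all participations sum to at most $(1+4q)\Pi$. Let $\zeta\in[-1,1]$ be any function of a shuttle's values. Summation by parts along each shuttle gives
$$\Big|\sum_{\text{participations}}\text{capacity}\cdot(\zeta_{\rm after}-\zeta_{\rm before})\Big|\le6q\eta\Pi.\tag{13}$$

*Dissipation within runs.* Let $P_\iota$ be the matrix of run $\iota$ after its parcels are averaged. This averaging does not increase $\mathrm{err}$ and does not decrease $V$. Let $e_\iota$ be the total tank weight of the run, and put
$$X=\Pi+\sum_\iota\phi_\iota V(P_\iota,x).$$
Here $x$ is extended to the tanks by the shuttles' sensor values.

A spreading run has $D_\iota\le e_\iota$. In a draining run, the initial guide differs from $x$ only on the tanks, and there by at most one. Hence
$$D_\iota\le2V(P_\iota,x)+2e_\iota+3\eta A'D_\iota.$$
In both cases $D_\iota\le4V(P_\iota,x)+4e_\iota$. Since $\phi_\iota e_\iota$ is the total capacity taking part in run $\iota$,
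$$\sum_\iota\phi_\iota D_\iota\le20qX.\tag{14}$$

*The output.* Let $\Phi$ be the matrix of the phase on the nodes. It is stochastic because $\sum_\iota\phi_\iota\le1$ and the values of each shuttle are convex combinations of frozen node values.

Each run contributes the matrix $(I+P_\iota)/2$ with factor $\phi_\iota$. The resulting change in the node sum of a field is the change in the weighted sum over all sites, minus the change at the shuttles. Equations (13) and (14) therefore give
$$\mathrm{err}(\Phi)\le26q\eta A'X,\qquad \mathrm{mov}(\Phi)\le20qA'X.\tag{15}$$

Next use convexity of the square, apply (13) with $\zeta$ equal to the squared sensor value, and then use (3) and (4):
$$D(\Phi,x)\ge\sum_\iota\phi_\iota D\big(\tfrac{I+P_\iota}{2},x\big)-6q\eta\Pi\ge\Big(\frac{\kappa_1^2}{1600}-26q\eta A'\Big)X.$$
The function $\psi$ has a bounded Lipschitz constant. For sufficiently small $\eta$, (3) and (15) now give $X\le O(\kappa_1^{-2})\,D(\Phi,y)$.

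Together with (14) and (15), this proves (6) and (7) with constant $O(q\kappa_1^{-2}A')$. There are only $L$ levels, so the final constant is a fixed power of $\log N$. ∎

## Appendix B: Analysis of the Local Search

Assume Proposition 1 below level $j$. Fix a slot of length $bs/\rho_j$ and a sensor $x$. Let $h(v)$ be the expected reading of $x$ by a solo spreading run of weight $s$ at $v$, in a uniformly chosen window of the slot.

Call $v$ *steady* in the slot if $|h(v)-x_v|\le2\kappa$. When $s\le1/2$, every node is steady.

**Lemma 3.** *Consider a local search of weight $s$ and count $n\ge\max\{1,gs\}$. Let $R$ be a set of at least $n/(4b^4)$ unsteady candidates. Suppose that at most $n$ candidates reach nodes of $R$ within the slot. Then the search dissipates at least $s/b^8$ with probability at least $b^{-6}$.*

*Proof.* For a search at scale $i$, define $h_i(v)$ as above, using weight $s_i$ and the interval and initial sensor of that search. Put
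$$G_i=\frac1n\sum_{v\in R}\big(|h_i(v)-x_v|-2i\kappa_1\big)_+.$$
We show by induction on $i$ that
$$\mathbb E\min\Big\{D,\frac{s_i}{b^2}\Big\}\ge\frac{s_i}{8(i+1)b^2}\Big(G_i-\frac ig\Big).\tag{16}$$
For $i=0$ we have $G_0=0$, so (16) holds.

*The shuttle branch.* Let $\bar h(v)$ be the mean of $h_{i-1}(v)$ over the two halves of the interval, both evaluated with the sensor $x$. Let $R'\subseteq R$ consist of the nodes with $|h_i(v)-\bar h(v)|\ge\kappa_1$.

Fix $v\in R'$. With probability at least $1/(4n)$, it is the only candidate reaching $R$ that creates a shuttle. These events are disjoint for different $v$. On such an event, the tank at $v$ behaves as in solo runs.

In a given slot of the phase, let $\xi$ be the difference between the expected readings for the two kinds of run. Whatever the shuttle's sensor value is, its expected distance from the reading is at least $|\xi|/2$. By Lemma 2, the tank's value moves by at least $0.3$ times that distance. So the run is productive with probability at least $|\xi|/2-\kappa_1/4$.

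The average of this bound over the slots is at least $\kappa_1/4$. The shuttle participates in each slot with probability $1/(m+1)$, and $q\ge8/\kappa_1$. Unless it finishes, its index thus has total conditional drift at least $b/(m+1)$. The increments are bounded by $q$, so Azuma's inequality shows that it finishes with probability at least $1/2$.

By (8), the expectation in (16), conditional on this branch, is at least $(s_i/b^2)|R'|/(8n)$.

*The recursive branch.* For each half of the interval, put
$$G'=\frac1n\sum_{v\in R}\big(|h_{i-1}(v)-x_v|-(2i-1)\kappa_1\big)_+.$$
By the triangle inequality, $G_i$ is at most $|R'|/n$ plus the mean of the two values of $G'$. The induction hypothesis applies directly to the first half.

If the first half dissipates at least $s_i/b^2$, the minimum in (16) already has its largest possible value. Otherwise, (3) and (6) show that the sensor has changed by at most $(\log N)^{O(1)}s_i/b^2$ in $\ell_1$ norm. By (9), each expected reading has then changed by at most $\kappa_1/2$. Also, at most $n/g$ sensor values have changed by more than $\kappa_1/2$. So the second half starts with $G_{i-1}\ge G'-1/g$.

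In either case, the conditional expectation for this branch is at least
$$\frac{s_i}{8ib^2}\Big(\text{mean of }G'-\frac ig\Big).$$
Weighting the two branches by $1/(i+1)$ and $i/(i+1)$ proves (16).

At the top scale, $i\le\log_2N$, so $G_i\ge\kappa/(4b^4)$. The right side of (16) then exceeds $2s/b^8$. The minimum is at most $s/b^2$, and the lemma follows. ∎

## Appendix C: Proof of Proposition 1

We need one counting lemma.

**Lemma 4.** *Consider a complete $b$-ary tree of height $h\le K$, with leaves at height zero. Each vertex $Q$ has a set $S_Q$ that contains the sets of its children. Let $t_\ell=t_0(b/\lambda)^\ell$. Suppose that at least half the leaves have $|S_Q|>t_0$ and that the root has $|S_Q|\le t_h$.*

*Then, for some $\ell<h$, at least a fraction $1/(4K)$ of the vertices at height $\ell+1$ have both of the following properties:*

* $|S_Q|\le t_{\ell+1}$;
* *at least $t_\ell/(8K)$ elements are* recurrent, *meaning that they belong to the sets of at least $\lambda/(8K)$ children.*

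*Proof.* Call a vertex at height $\ell$ large if $|S_Q|>t_\ell$. The fraction of large vertices drops by at least $1/(2K)$ between some heights $\ell$ and $\ell+1$. So at least a fraction $1/(4K)$ of the vertices at height $\ell+1$ are not large and have at least $b/(4K)$ large children.

For such a vertex, the sizes of the children's sets sum to at least $bt_\ell/(4K)$. Nonrecurrent elements contribute at most $t_{\ell+1}\lambda/(8K)=bt_\ell/(8K)$ to this sum. Each recurrent element contributes at most $b$. ∎

### A. Level Zero

If $y_o\le2/3$, a swap exhausts the tank or dissipates a positive constant. Indeed, a tank with more than one parcel has parcels of weight at least $1/4$.

Suppose $y_o>2/3$. With probability at least $1/2$, the chosen frame is not exceptional in (H2). Take the component of $o$ among the nodes that are not low, in the union graph of that frame. By (R1) and (H2), all its nodes are inside. Since $n_0<1$, (H1) shows that their guide values are at least $\frac12+r_0$.

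By (H3) and connectivity, some link joins this component to a low node. If diffusion is chosen, then either this link is steep when it appears or some link was steep earlier in the frame.

At an instant with a steep link, the links at a node of maximum steep degree have total weight $1/2$. Thus $D\ge r_0^2/2\ge\Delta_0$. The proposition holds at level zero.

### B. The Descending Case

Let $j\ge1$, and assume the proposition at lower levels. Call a node *changed* if its current guide differs from $y^0$ by more than $r/400$. While the dissipation is below $2\Delta_j$, (3) and (6) give
$$\#\{\text{changed nodes}\}\le n_{j-1}/g.\tag{17}$$
At an unchanged node, $\psi(y)$ differs from $\psi(y^0)$ by at most $\kappa$.

For an $\ell$-block $Q'$, let $S_{Q'}$ be the set of nodes that are involved for $(o,Q)$ during $Q'$ and satisfy
$$|y^0-\tfrac12|<(\ell+2)r.$$
These sets grow from children to parents. By (H1), the set of the whole call has size at most $n_j\le\tau_K/b$.

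Suppose first that at least half of the $0$-blocks have $|S_{Q'}|\le\tau_0$, and that the call descends. By (H2) and Markov's inequality, at least three quarters of its subcalls contain at most $8^{1-j}T_{j-1}/4$ exceptional frames. So at least a quarter of the subcalls have this property and also lie in such a $0$-block.

These subcalls satisfy (H1)–(H3) at level $j-1$ as long as (17) holds. Each changed node adds at most one to the count in (H1), adds at most two exceptional frames by (R2), and removes at most one low node.

There are $gb^{24}$ subcalls in all. By the induction hypothesis, with high probability the tank is exhausted or the dissipation reaches $\min\{2\Delta_j,g\Delta_{j-1}\}\ge\Delta_j$. This settles the first case.

### C. Finding Good Nodes

Now suppose that more than half of the $0$-blocks have $|S_{Q'}|>\tau_0$. Apply Lemma 4 with $t_\ell=\tau_\ell/b$. Denote the resulting height by $\ell_1$, and put $n=\tau_{\ell_1}$.

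A fraction at least $1/(4K)$ of the $(\ell_1+1)$-blocks have sets of size at most $n$ and contain at least $n/(8Kb)$ recurrent nodes. In particular, $n\ge1$. A recurrent node $u$ appears in at least three children. By (R2), it is inside throughout some child $Q_1$.

Choose $\theta$ within $r/4$ of $y_u^0$, so that $u$ is central. The support of $\psi$ then lies in the interval that defines the parent's set. Thus at most $n$ central or peripheral nodes are involved during $Q_1$.

For each block $Q'\subseteq Q_1$, let $S'_{Q'}$ be the set of peripheral nodes involved for $(u,Q')$. By (R3), these sets grow from children to parents, and $|S'_{Q_1}|\le\tau_{\ell_1}$. Lemma 4, now with $t_\ell=\tau_\ell$, shows that one of the following alternatives holds.

* **Alternative $\ell=0$.** At least half of the $0$-blocks $Q'\subseteq Q_1$ have $|S'_{Q'}|\le\tau_0$.
* **Alternative $\ell\ge1$.** For some $\ell\ge1$, a fraction at least $1/(4K)$ of the $\ell$-blocks $Q'\subseteq Q_1$ have $|S'_{Q'}|\le\tau_\ell$ and contain at least $\tau_\ell/b$ recurrent peripheral nodes.

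Call $u$ *good* for these blocks and for this choice of $(\theta,\ell)$.

There are only a constant number of choices of $(\theta,\ell)$. For one of them, the average number of good nodes per $\ell$-block is at least a constant times $n/b^2$. No block has more than $n$ good nodes. Consequently, a fraction at least $b^{-3}$ of the $\ell$-blocks have at least $n/b^3$ good nodes each.

The call chooses this triple $(\ell_1,\ell,\theta)$ with probability at least $1/b$. We condition on that choice.

### D. Progress in One Block

Take a block $Q'$ with at least $n/b^3$ good nodes. Condition on any history for which (17) holds at its start. We prove that
$$\Pr\{\text{the block dissipates at least }s/b^8\}\ge b^{-11}.\tag{18}$$
Steadiness will refer to the sensor at the start of the block.

An eligible central node that reaches a good node within $Q'$ also reaches $o$. Its flag must therefore have come from $o$, so it is involved for $(o,Q)$. Hence there are at most $n$ such nodes.

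At least half of the good nodes are unchanged. Suppose that half of those are unsteady in some slot. Then one slot has at least $n/(4b^4)$ unsteady good nodes. Option 1 and Lemma 3 give (18), since $n\ge gs$ by (5).

Otherwise, with probability at least $1/(16b^3)$, there is an unchanged good seed $u$ that is steady in all slots and is reached by no other seed. We condition on this event. Every spreading run of weight $s$ at $u$ then has expected reading at least $0.97$. When the shuttle's sensor value is at most $7/8$, such a run is productive with probability at least $0.08$.

*Case $\ell=0$.* Choose option 3, and consider a draining run at $u$. As long as its guide has dissipated less than $s$, at most $n_{j-1}/g$ nodes have moved by more than $1/20$. This follows from (3), (5), and (6).

Until then, each call of the run satisfies Proposition 1 at level $j-1$, with host $u$ and with $Q$ equal to that call:

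* For (H1), an involved node with guide value in $J_{j-1}$ belongs to $S'_{Q'}$ unless it has changed or moved. The total is at most $\tau_0+2n_{j-1}/g\le n_{j-1}$.
* For (H2), an involved node that is not low has $y^0\in J_j$ unless it has changed or moved. By (R3) and the original (H1), there are at most $2n_j$ such nodes. By (R2), they cause at most $4n_j\le8^{1-j}T_{j-1}/2$ exceptional frames.
* For (H3), the originally low nodes remain low unless they have changed or moved.

The run has $bs/(\rho_jT_{j-1})=b^{22}s/\Delta_{j-1}\ge b^{21}$ calls. With high probability, it therefore dissipates at least $s$ or exhausts the tank of $u$.

In the first event, (7) shows that the phase dissipates at least $s/b^2$. In the second event, the tank's final sensor value is at most its final guide value, which is at most $0.7$. The shuttle's sensor value exceeded $7/8$, so the run is productive.

Unless the first event occurs, each run is thus productive with conditional probability at least $0.08$. Since $q$ is large, the shuttle finishes within $m$ runs with high probability. The $b$ slots provide that many runs with high probability. Now (8) gives (18).

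*Case $\ell\ge1$.* The slots are the children of $Q'$. A recurrent peripheral node $v$ appears in the sets of at least $100m^2$ slots. By (R2), it is inside for $(u,Q')$ throughout every slot strictly between its first and last appearances.

Consider a peripheral node that has heard a seed and then reaches $u$, either directly or through $v$ during one of those slots. That seed also reaches $u$, so it is $u$ itself. The peripheral node therefore belongs to $S'_{Q'}$, which has at most $\tau_\ell$ elements.

At least $\tau_\ell/(2b)$ recurrent nodes are unchanged. Suppose that half of them are unsteady in some slot strictly between their first and last appearances. Then one slot has at least $\tau_\ell/(4b^2)$ such nodes. Option 2 and Lemma 3 give (18).

Otherwise choose option 3. With probability at least $1/(16b)$, the only partner in $S'_{Q'}$ is an unchanged recurrent node $v$ that is steady in all those slots. Spreading runs at $v$ then have expected reading at most $0.781$. When the shuttle's sensor value exceeds $7/8$, they are productive with probability at least $0.08$. As before, $m$ runs suffice for the shuttle to finish with high probability.

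No other shuttle interferes with these runs or with the messages between $u$ and $v$. By (R4), a pending transfer is completed in any full slot in which $v$ appears. Each run waits $2(m+1)$ slots on average for its index and kind to be chosen.

Thus $m$ runs and their transfers use at most $m(2m+4)$ appearances in expectation. By Markov's inequality, they fit between the first and last appearances with probability at least $3/4$. Again (8) gives (18).

### E. Summing Over Blocks

Call a block successful if it dissipates at least $s/b^8$, or if the call had already dissipated $2\Delta_j$ before the block began. By (18), the expected fraction of successful blocks is at least $b^{-14}$. With probability at least $b^{-14}/2$, that fraction is therefore at least $b^{-14}/2$.

There are $\rho_jT_j/(b^2s)$ blocks. On this event, the dissipation is at least
$$\min\{2\Delta_j,\ \tfrac12b^{-24}\rho_jT_j\}=\min\{2\Delta_j,\ \tfrac12b^3\Delta_j\}\ge\Delta_j.$$
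Including the choice of $(\ell_1,\ell,\theta)$, the event has probability at least $b^{-16}$. This completes the induction. ∎

## Appendix D: Finite Precision

Real values affect the course of the strategy only through threshold comparisons. When $B\le N^C$, there are polynomially many comparisons.

Draw each offset uniformly from a grid of $N^{C_1}$ equally spaced points in $[0,1/N]$, independently of the value being tested. Take $C_1$ large and $C_2>C_1+2$. By a union bound, with probability at least $1-N^{-C-1}$, no tested value lies within $N^{-C_2}$ of its threshold.

Now compare the exact execution with one that rounds to $C_3\log N$ bits. As long as their decisions agree, they apply the same stochastic maps, which do not amplify errors in the maximum norm. The map $\psi$ occurs at most $L$ times along any chain of dependence, because a sensor's values never enter the field from which it was computed. The rescalings in Theorem 1 and the summation of rounding errors contribute only a polynomial factor.

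For large $C_3$, all discrepancies thus remain below $N^{-C_2}$. By induction over the comparisons, the decisions always agree. The two outputs then differ by at most $N^{-C}$. ∎
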